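\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\mc{\mathcal}

\begin{document}

\title{A direct proof of uniform K-stability for extremal metrics on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Li and Sheng proved that a polytope on which the Abreu equation can be solved is uniformly K-stable. We give a short direct proof, which replaces their compactness argument by one integration by parts and yields a formula for a stability constant.
\end{abstract}

\section{Introduction}

The Yau--Tian--Donaldson conjecture ties the existence of Calabi's extremal metrics to a stability condition. On a toric manifold both sides can be read on the moment polytope $\Delta$. An invariant metric is given by a convex function $v$, its scalar curvature $A$ is prescribed by the Abreu equation \eqref{abreu}, and stability is the positivity of a linear functional $\mc L_A$ on convex functions. The background to this paper is as follows.
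\begin{enumerate}
\item Donaldson \cite{D1} set up this framework and introduced the inequality now called uniform K-stability.
\item Zhou--Zhu \cite{ZZ2} showed that an extremal metric forces the weaker condition of relative K-polystability.
\item Chen--Li--Sheng \cite{CLS} showed, in every dimension and for every smooth $A$, that a solution of the Abreu equation forces uniform K-stability, as well as an equivalent condition called relatively strong K-stability.
\item For extremal metrics the converse follows from work of Chen--Cheng and He; see \cite{L,NS}.
\end{enumerate}

The proof in \cite{CLS} is by contradiction. It extracts a limit from a destabilizing sequence, and shows that the limit vanishes by using weak convergence of Monge--Amp\`ere measures on segments, uniformly over families of parallel segments. The later versions known to us, such as those of Legendre \cite{L} and Jubert \cite{J}, follow the same scheme.

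Here we prove the theorem of Chen--Li--Sheng (Theorem \ref{main}) by a direct estimate. Put $\psi=x\cdot\nabla v-v$. The cofactor matrix $(V^{ij})$ of the Hessian of $v$ is divergence free and sends $\nabla\psi$ to a positive multiple of $x$. Hence integrating $V^{ij}u_{ij}$ against the cutoff $(T-\psi)_+$ produces an integral of $x\cdot\nabla u$, which dominates $u$ when $u$ is convex and $u(0)=0$. This bounds the integral of $u$ over any compact subset of $\Delta$ by a multiple of $\mc L_A(u)$. What remains near $\partial\Delta$ is small enough to be absorbed.

The argument consists of Lemma \ref{layer} and \S\ref{proof}, and gives both forms of stability at once. It needs no compactness theorem and no Monge--Amp\`ere measures. Its only other input is Donaldson's integration by parts formula, from which \cite{CLS} also starts.

\begin{remark}\rm
The individual ingredients are known. The function $\psi$ and the identities \eqref{ids} appear in \cite[\S\S2.1, 3.1]{D2}. The integration by parts in Lemma \ref{key} is the one by which Fathi \cite{F} builds Stein kernels from moment maps, with $(T-\psi)_+$ in place of his weight $e^{-\psi}$. Zhou--Zhu \cite{ZZ1} use $x\cdot\nabla u\ge u$ in their sufficient criterion for stability. A boundary layer estimate like Lemma \ref{layer} enters the compactness argument of \cite[\S5.2]{D1}, and we smooth convex functions as in \cite[Lemma 3.1]{CLS}. Our contribution is the observation that these combine to prove the theorem directly.
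\end{remark}

In \S\ref{general} we treat smooth domains and almost K\"ahler metrics. We also prove there the half of Donaldson's formula that we use, for an arbitrary polytope, so that Theorem \ref{main} rests on no quoted result.

\section{A variational problem}

Let $\Delta=\{x:\delta_k(x)>0\text{ for all }k\}$ be a bounded open polytope in $\mathbb R^n$, with one affine function $\delta_k$ for each facet $F_k$. Let $d\mu$ be Lebesgue measure, and put $d\sigma=dS/|\nabla\delta_k|$ on $F_k$, where $dS$ is Euclidean area. Subscripts $i,j,l$ on functions denote partial derivatives, and are summed when repeated.

Set $u_o=\sum_k\delta_k\log\delta_k$, and let $\mc S$ consist of the convex functions $v$ with $v-u_o\in C^\infty(\bar\Delta)$. For a bounded measurable function $A$ on $\Delta$, define
\[
\mc L_A(u)=\int_{\partial\Delta}u\,d\sigma-\int_\Delta Au\,d\mu .
\]
The critical points of the Mabuchi functional $-\int_\Delta\log\det(v_{ij})\,d\mu+\mc L_A(v)$ are the solutions of the Abreu equation
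\begin{equation}\label{abreu}
v^{ij}_{ij}=-A .
\end{equation}
Here $(v^{ij})$ is the inverse of $(v_{ij})$, so a solution has positive definite Hessian in $\Delta$. On a Delzant polytope, extremal metrics correspond to affine $A$.

\begin{lemma}[Donaldson]\label{don}
If $v\in\mc S$ solves \eqref{abreu}, then every nonnegative convex $u\in C^\infty(\bar\Delta)$ satisfies
\[
\int_\Delta v^{ij}u_{ij}\,d\mu\le\mc L_A(u).
\]
\end{lemma}

With equality, this is \cite[Lemma 3.3.5]{D1}, the formula quoted in \cite[\S5]{CLS}. In \cite[Corollary 1]{D2} it is stated for $\Delta$ simple and $v$ with positive definite Hessian along each face. Both conditions hold for every toric K\"ahler metric. As the statement in \cite{CLS} mentions neither, we prove the lemma without them in \S\ref{anypoly}.

\section{Classes of convex functions on $\Delta$}

Fix any point of $\Delta$ and take it as the origin. A convex function $u:\Delta\to\mathbb R$ is \emph{normalized} if $u\ge u(0)=0$. For $q\in\partial\Delta$ the function $t\mapsto u(tq)$ is then nondecreasing, and we set
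\[
u(q)=\lim_{t\uparrow1}u(tq),\qquad \|u\|_b=\int_{\partial\Delta}u\,d\sigma .
\]
Let $\mc C_b$ be the class of all normalized convex functions with $\|u\|_b<\infty$. It contains the two classes of test functions used in \cite{CLS}:
\begin{itemize}
\item $\tilde{\mc C}$, the normalized convex functions that are continuous on $\bar\Delta$ and smooth in $\Delta$;
\item $\mc C_*^P$, the functions with $\|u\|_b\le P$ that are locally uniform limits of $\|\cdot\|_b$-bounded sequences in $\tilde{\mc C}$.
\end{itemize}
Write $a_k=\delta_k(0)>0$ and $a=\max_k a_k$.

\begin{lemma}\label{layer}
For $u\in\mc C_b$ and $0\le r<1$,
\[
\int_{\Delta\setminus r\Delta}u\,d\mu\le a(1-r)\|u\|_b .
\]
In particular $u\in L^1(\Delta)$, and $u\equiv0$ if $\|u\|_b=0$.
\end{lemma}
{\bf Proof.} In the coordinates $x=tq$ with $q\in F_k$, we have $d\mu=a_kt^{n-1}dt\,d\sigma(q)$ and $0\le u(tq)\le u(q)$. Integrate over $r<t<1$ and sum over $k$. The last assertions are the case $r=0$. \hfill q.e.d.

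\section{K-stability}

\begin{defn}
$(\Delta,A)$ is \emph{relatively strong K-stable} if, for some large $P$, we have $\mc L_A(u)>0$ for every nonzero $u\in\mc C_*^P$.
\end{defn}

\begin{defn}
$(\Delta,A)$ is \emph{uniformly K-stable} if there is $\lambda>0$ such that $\mc L_A(u)\ge\lambda\|u\|_b$ for every $u\in\tilde{\mc C}$.
\end{defn}

The following statement contains Theorems 4.3 and 4.6 of \cite{CLS}.

\begin{theorem}\label{main}
Suppose that \eqref{abreu} has a solution $v\in\mc S$. Then there is $\lambda>0$ such that
\begin{equation}\label{goal}
\mc L_A(u)\ge\lambda\|u\|_b\qquad\text{for all }u\in\mc C_b .
\end{equation}
Consequently $(\Delta,A)$ is uniformly K-stable and relatively strong K-stable.
\end{theorem}

Both consequences are immediate from \eqref{goal}, since $\mc C_b$ contains $\tilde{\mc C}$ and every $\mc C_*^P$, and $\|u\|_b>0$ unless $u\equiv0$.

\section{Proof of Theorem \ref{main}}\label{proof}

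Put
\[
\psi=x\cdot\nabla v-v,\qquad W=\det(v_{ij}),\qquad V^{ij}=Wv^{ij}.
\]
Since $x\cdot\nabla\delta_k=\delta_k-a_k$, we have
\begin{equation}\label{psi}
\psi=-\sum_k a_k\log\delta_k+g,\qquad g\in C^\infty(\bar\Delta).
\end{equation}
So $\psi\to+\infty$ at $\partial\Delta$, and each set $\Delta_T=\{\psi<T\}$ has compact closure in $\Delta$. The cofactor matrix of a Hessian is divergence free, and $\psi_j=v_{jl}x_l$. Thus
\begin{equation}\label{ids}
V^{ij}_j=0,\qquad V^{ij}\psi_j=Wx_i .
\end{equation}

\begin{lemma}\label{key}
Let $T>\psi(0)$ and $M=\sup_{\Delta_T}(T-\psi)W$. Then
\[
\int_{\Delta_T}uW\,d\mu\le M\mc L_A(u)\qquad\text{for all }u\in\mc C_b .
\]
\end{lemma}
{\bf Proof.} First let $u\in C^\infty(\bar\Delta)$ be any nonnegative convex function. Then $u-u(0)\le x\cdot\nabla u$ and $v^{ij}u_{ij}\ge0$. We integrate by parts against the compactly supported Lipschitz function $(T-\psi)_+$, using \eqref{ids}, and then apply Lemma \ref{don}:
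\begin{align*}
\int_{\Delta_T}\bigl(u-u(0)\bigr)W\,d\mu
&\le\int_{\Delta_T}V^{ij}\psi_ju_i\,d\mu
=\int_{\Delta_T}(T-\psi)V^{ij}u_{ij}\,d\mu\\
&\le M\int_\Delta v^{ij}u_{ij}\,d\mu\le M\mc L_A(u).
\end{align*}

Now let $u\in\mc C_b$ and $0<s<1$. The function $u(sx)$ is convex and nonnegative on a neighbourhood of $\bar\Delta$, so its mollifications are of the kind just treated and converge to it uniformly on $\bar\Delta$. The inequality between the first and last terms above therefore holds for $u(sx)$. Let $s\uparrow1$. Then $u(sx)\uparrow u(x)$ on $\bar\Delta$, and dominated convergence gives the lemma. \hfill q.e.d.

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} Choose $r\in(0,1)$ with $a(1-r)\|A\|_\infty\le\frac12$, and then $T$ with $r\Delta\subset\Delta_T$. Let $m=\inf_{r\Delta}W>0$. For $u\in\mc C_b$, Lemmas \ref{key} and \ref{layer} give
\begin{align*}
\|u\|_b=\mc L_A(u)+\int_\Delta Au\,d\mu
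&\le\mc L_A(u)+\|A\|_\infty\int_{r\Delta}u\,d\mu+\|A\|_\infty\int_{\Delta\setminus r\Delta}u\,d\mu\\
&\le\Bigl(1+\frac Mm\|A\|_\infty\Bigr)\mc L_A(u)+\frac12\|u\|_b .
\end{align*}
Hence \eqref{goal} holds with
\[
\lambda=\frac{m}{2\,(m+M\|A\|_\infty)} .
\]
\hfill q.e.d.

\section{Generalizations}\label{general}

\subsection{Smooth domains and almost K\"ahler metrics}

Let $\Omega$ be a bounded domain with smooth strictly convex boundary, carrying a smooth positive measure $\sigma$, and let $v$ solve \eqref{abreu} in Donaldson's class $\mc S_{\Omega,\sigma}$ \cite[Definition 2]{D2}. Lemma \ref{don} for this class is \cite[Corollary 1]{D2}. Lemma \ref{layer} holds with $a=\max(q\cdot\nu)\,dS/d\sigma$, where $\nu$ is the outer unit normal. Moreover $|\nabla v|\to\infty$ at $\partial\Omega$, and convexity gives $\psi(x)\ge y\cdot\nabla v(x)-v(y)$ for all $y$ in a fixed ball about $0$. So $\psi\to+\infty$ at $\partial\Omega$, and \S\ref{proof} applies unchanged. This recovers \cite[Proposition 6.2]{CLS}.

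On a polytope, \eqref{goal} also holds whenever some continuous positive definite matrix field $(H^{ij})$ on $\Delta$ satisfies the inequality of Lemma \ref{don} in place of $(v^{ij})$. It suffices to define $\psi,W,V^{ij}$ from $u_o$ and to choose $M$ with $(T-\psi)(V^{ij})\le M(H^{ij})$ on $\Delta_T$. This covers Legendre's extension to almost K\"ahler metrics \cite{L}.

\subsection{Donaldson's inequality on an arbitrary polytope}\label{anypoly}

This subsection is not needed for toric K\"ahler metrics, where Lemma \ref{don} can be quoted. From \S\ref{proof} it uses only \eqref{psi} and \eqref{ids}.

\medskip\noindent
{\bf Proof of Lemma \ref{don}.} Write $\phi=\log W$, $\phi_\pm=\max(\pm\phi,0)$ and $Df=x\cdot\nabla f$. Let $T$ be large, and let $C$ denote constants independent of $T$. Since $D\psi=v_{ij}x_ix_j>0$ for $x\ne0$, the hypersurface $\partial\Delta_T$ is smooth. It consists of the points $\tau q$ with $q\in\partial\Delta$, where $\tau=\tau(T,q)\uparrow1$ as $T\to\infty$. The measure $d\omega=(x\cdot\nu)\,dS$ on $\partial\Delta_T$ equals $a_k\tau^n\,d\sigma(q)$ for $q\in F_k$.

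By \eqref{ids}, $v^{ij}\psi_j=x_i$ and $v^{ij}_j=-v^{ij}\phi_j$, so $v^{ij}_j\psi_i=-D\phi$. Two integrations by parts with \eqref{abreu}, followed by the divergence theorem for $u\phi\,x$, give
\begin{align}
\int_{\Delta_T}(T-\psi)(v^{ij}u_{ij}+Au)\,d\mu
&=\int_{\Delta_T}(Du+uD\phi)\,d\mu\nonumber\\
&=\int_{\Delta_T}\bigl(Du-(Du+nu)\phi\bigr)d\mu+\int_{\partial\Delta_T}u\phi\,d\omega .\label{parts}
\end{align}

We first bound the boundary term. We have $(v_{ij})\le C\,\mathrm{Id}+\sum_k\delta_k^{-1}\nabla\delta_k\otimes\nabla\delta_k$. Each term of the sum has rank one, so the determinant of the right side has degree at most one in each $\delta_k^{-1}$. Hence
\[
\phi\le C-\sum_k\log\delta_k .
\]
Thus $\phi_+\in L^1(\Delta)$, and \eqref{psi} shows that $\phi\le CT$ on $\partial\Delta_T$. If $q$ is in the relative interior of $F_k$, only $\delta_k$ tends to zero along its ray, and the same comparison gives $\limsup_{T\to\infty}\phi_+(\tau q)/T\le1/a_k$. As $u\ge0$, the reverse Fatou lemma yields
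\begin{equation}\label{bdry}
\limsup_{T\to\infty}\frac1T\int_{\partial\Delta_T}u\phi\,d\omega\le\int_{\partial\Delta}u\,d\sigma .
\end{equation}

Next we show that $I(T)=\int_{\Delta_T}\phi_-\,d\mu$ is bounded. Taking $u=1$ in \eqref{parts} and using $\phi_+\le CT$ on $\partial\Delta_T$, we get
\[
\int_{\partial\Delta_T}\phi_-\,d\omega\le nI(T)+CT .
\]
By \eqref{psi}, $D\psi=\sum_ka_k^2/\delta_k+O(1)$, and $\min_k\delta_k$ is exponentially small in $T$ on $\partial\Delta_T$. So $D\psi\ge T^3$ there, and the coarea formula gives
\[
I'(T)=\int_{\partial\Delta_T}\frac{\phi_-}{D\psi}\,d\omega\le T^{-3}\bigl(nI(T)+CT\bigr).
\]
By Gronwall's inequality $I$ is bounded, and therefore $\phi\in L^1(\Delta)$.

Finally, divide \eqref{parts} by $T$ and let $T\to\infty$. The integral over $\Delta_T$ in its last line stays bounded, so it contributes nothing. On the left, $(1-\psi/T)_+\to1$ boundedly. Apply Fatou's lemma to the term with $v^{ij}u_{ij}\ge0$, and dominated convergence to the term with $Au$. With \eqref{bdry} this gives
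\[
\int_\Delta v^{ij}u_{ij}\,d\mu+\int_\Delta Au\,d\mu\le\int_{\partial\Delta}u\,d\sigma .
\]
\hfill q.e.d.

\end{document}
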